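\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Supp}{Supp}

\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\PP{{\mathbf P}}
\def\hh{{\widehat h}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\map}{\longrightarrow}

\begin{document}

\title[Chern characters of hyperk\"ahler manifolds]
{The sign of the Chern characters of hyperk\"ahler manifolds in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$ with $b_2(X)\ge5$. We show that the generalized Fujiki constant of $(-1)^k\ch_{2k}(E)$ is nonnegative for every $k$, where $E$ is the tangent bundle or any bundle associated with it by a representation of $\Sp(2n)$. This proves, for these manifolds and in non-strict form, the sign conjecture of Beckmann and Song for each component of the Chern character.
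\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact irreducible hyperk\"ahler manifold of dimension $2n$, with Beauville--Bogomolov--Fujiki form $q_X$. If $\gamma\in H^{4k}(X,\mathbf Q)$ is a polynomial in the Chern classes of $X$, then by a theorem of Fujiki and Huybrechts there is a number $C(\gamma)$ such that
\[\int_X\gamma\cdot\alpha^{2n-2k}=C(\gamma)\,q_X(\alpha)^{n-k}\qquad\text{for all }\alpha\in H^2(X,\mathbf R).\]
It is called the generalized Fujiki constant of $\gamma$, and it is a deformation invariant. For $k=n$ it is a Chern number.

These constants appear to obey a simple sign rule. Questions about the signs of Chern numbers were raised by Nieper-Wi\ss kirchen \cite{NW}, by Oberdieck, Song and Voisin \cite{OSV}, and by Sawon \cite{Sa}. Beckmann and Song \cite[Conjecture 5.7]{BS} extended them to all degrees. Their conjecture includes the inequalities
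\[(-1)^k\,C(\ch_{2k_1}\cdots\ch_{2k_m})>0,\qquad k=k_1+\cdots+k_m\le n,\]
for the Chern character of the tangent bundle.

For a single factor $\ch_{2k}$, the case $k=1$ is the classical positivity of $c_2$, and the case $k=n=2$ is proved in \cite{OSV}. The case $k=2$ is related in \cite{BS} and \cite{Sa} to upper bounds for $b_2(X)$. Sign theorems valid in all degrees are available for other characteristic classes. Jiang \cite{J} proved that the components of the Todd class have positive Fujiki constants. Fu, Wang, Wang and Zheng \cite[Proposition 2.3]{FWWZ} proved, by a pointwise curvature computation, that the Segre classes satisfy $(-1)^kC(s_{2k})\ge0$.

We call a vector bundle on $X$ a \emph{holonomy bundle} if it is associated with the bundle of symplectic frames of $T_X$ by a finite dimensional representation of $\Sp(2n,\mathbf C)$. Examples are $T_X$, $\Omega^p_X$ and all Schur functors of $T_X$. Our result is as follows.

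\begin{thm}\label{main}
Let $X$ be a compact irreducible hyperk\"ahler manifold of dimension $2n$ with $b_2(X)\ge5$, and let $E$ be a holonomy bundle on $X$. Then
\[(-1)^k\,C(\ch_{2k}(E))\ge0\qquad\text{for every }k=0,1,\dots,n.\]
\end{thm}

For $E=T_X$ and $k=2,3,4$, the theorem says that in every dimension $2n\ge2k$,
\begin{align*}
C(c_2^2-2c_4)&\ge0,\\
C(c_2^3-3c_2c_4+3c_6)&\ge0,\\
C(c_2^4-4c_2^2c_4+2c_4^2+4c_2c_6-4c_8)&\ge0.
\end{align*}
For $E=\Sym^mT_X$, the leading term in $m$ gives back $(-1)^kC(s_{2k})\ge0$.

The theorem does not settle the whole conjecture. We do not prove that the inequalities are strict, and we do not treat products of several factors. The hypothesis $b_2\ge5$ serves only to deform $X$ to a projective manifold with a Lagrangian fibration. This is possible by the recent solution of the hyperk\"ahler SYZ conjecture by Engel and Mauri \cite{EM} and by OpenAI \cite{O}.

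Here is the plan of the proof. We may assume that there is a morphism $\pi:X\to\PP^n$ with Lagrangian fibres. Put $L=\pi^*\cO(1)$ and $r=n-k$, and let $H$ be ample. The sign to be determined is that of $\int\ch_{2k}(E)H^rL^r$. We reduce modulo a prime $p$ and replace $E$ by its pull-back $E_q$ under the $q$-th power Frobenius. We cut $X$ by $r$ sections of $L$ and by the $N$-th powers of $r$ sections of $H$, where $N$ is close to $\eps q$. The result is a scheme $W_N$ of dimension $2k$ with fibres of dimension $k$ over $\PP^k$. Riemann--Roch gives
\[\lim_{q\to\infty}\frac{\chi(W_N,E_q)}{q^{n+k}}=\eps^r\int_X\ch_{2k}(E)H^rL^r+O(\eps^{r+1}).\]
So it is enough to show that, to this order, the cohomology of $E_q$ on $W_N$ lies in the middle degree $k$. This takes two steps.

The first step is a vanishing theorem. For a suitable constant $t$, the bundle $E_q(tqL)$ has no cohomology above degree $k$, and $E_q(-tqL)$ has none below degree $k$. This depends only on the dimension of the fibres. It is proved in section 2.

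The second step is to show that twisting by these multiples of $L$ hardly changes the cohomology. The change is controlled by the preimage $X'$ of a general $\PP^{k-1}\subset\PP^n$. The Hamiltonian vector fields of $\pi$ act on $X'$. On every subvariety that they preserve, however singular the fibres of $\pi$ containing it, they move an abelian variety whose dimension exceeds that of the base by at least $r+1$. Multiplication by $2$ on this abelian variety then forces the cohomology to be small. This step occupies sections 3 and 4.

Several ingredients come from earlier work. Roberts proved the positivity of local Chern characters by showing that the homology of Frobenius pull-backs concentrates in one degree \cite{R}. Frobenius methods for inequalities between Chern characters also appear in \cite{Su} and \cite{LLPZ}. Our first step is a bound on Frobenius amplitude in the sense of Arapura \cite{A}, obtained by the cutting argument of K\"uronya \cite{Ku2}. The second uses a variant of K\"uronya's asymptotic cohomological functions \cite{Ku1}. The dimension estimate in that step is a form of Ng\^o's $\delta$-regularity \cite{N}. The principle that fibres with an abelian part make no contribution is familiar from Beauville's proof of the Yau--Zaslow formula \cite{B}.

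\section{Reduction to two estimates}

Varieties are integral, and line bundles are written additively. For a coherent sheaf $\cF$ on a projective scheme $Y$ we put
\[h(Y,\cF)=\sum_i\dim H^i(Y,\cF).\]

We use the following known result. See \cite[Theorem 1.2 and the proof of Corollary 1.3]{EM} for the existence of the fibration, \cite[Proposition 2.1]{FWZ} for the passage to a projective deformation, and \cite{Ma} for the dimension of the fibres.

\begin{thm}\label{model}
A compact irreducible hyperk\"ahler manifold of dimension $2n$ with $b_2\ge5$ is deformation equivalent to a projective one which admits a morphism onto a projective variety of dimension $n$, such that all fibres have dimension $n$ and the general fibre is Lagrangian.
\end{thm}

We do not need the fibres to be connected. Composing with a finite morphism, we may therefore take the base to be $\PP^n$. What we shall prove is the next statement.

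\begin{thm}\label{fibred}
Let $X$ be a smooth complex projective variety of dimension $2n$ with a holomorphic symplectic form $\sigma$. Let $\pi:X\to\PP^n$ be a morphism all of whose fibres have dimension $n$, and assume that $\sigma$ vanishes on the general fibre. Let $L=\pi^*\cO(1)$, let $H$ be ample, and let $E$ be a holonomy bundle. Then for $1\le k\le n$,
\[(-1)^k\int_X\ch_{2k}(E)\,H^{n-k}L^{n-k}\ge0.\]
\end{thm}

Equality can occur here. For a product of elliptic $K3$ surfaces, $\ch_{2k}(T_X)=0$ when $k\ge2$.

Theorem \ref{main} follows. The case $k=0$ is trivial. For $k\ge1$, the class $\gamma=\ch_{2k}(E)$ is a universal polynomial in the Chern classes of $X$, so we may deform $X$ as in Theorem \ref{model}. Then $q_X(L)=0$ and $q_X(H,L)>0$. Put $r=n-k$. The coefficient of $u^r$ in the Fujiki relation for $\alpha=H+uL$ is
\[\binom{2r}{r}\int_X\gamma\,H^rL^r=C(\gamma)\,\bigl(2q_X(H,L)\bigr)^r.\]

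For the rest of the paper we fix the data of Theorem \ref{fibred}, and we keep the notation $r=n-k$.

For a $1$-form $\xi$ on an open set $U\subset\PP^n$, let $v_\xi=\sigma^{-1}(\pi^*\xi)$. This is a vector field on $\pi^{-1}(U)$, and it depends $\cO_U$-linearly on $\xi$. Since the general fibre is Lagrangian, functions pulled back from $U$ Poisson commute. Hence the $v_\xi$ annihilate such functions and commute with each other. At a point $x$ they span a space whose dimension is the rank of $d\pi_x$.

Let $\Sigma_a\subset X$ be the closed set where $d\pi$ has rank at most $a$. By generic smoothness, $\dim\pi(\Sigma_a)\le a$ (\cite[III.10.6]{Ha}). Choose general linear subspaces $\Lambda'\subset\Lambda\subset\PP^n$ of dimensions $k-1$ and $k$. Since $\Lambda'$ has codimension $r+1$,
\begin{equation}\label{regular}
\dim\bigl(\Lambda'\cap\pi(\Sigma_a)\bigr)\le a-r-1\qquad\text{for all }a,
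\end{equation}
where a negative bound means that the set is empty. By Bertini's theorem, $X_\Lambda=\pi^{-1}(\Lambda)$ and $X'=\pi^{-1}(\Lambda')$ are smooth of pure dimensions $n+k$ and $n+k-1$.

Replacing $H$ by a multiple, we assume that it is $n$ times a very ample line bundle.

\begin{lem}\label{sections}
There are sections $f_1,\dots,f_n$ of $H$ such that, for every $i$, the common zero set of $f_1,\dots,f_i$ meets every fibre of $\pi$ in dimension $n-i$.
\end{lem}

\begin{proof}
Suppose $f_1,\dots,f_i$ have been chosen, with $i<n$. Over each point of $\PP^n$ their zero set has finitely many components, all of dimension $n-i>0$. The sections of $H$ vanishing on a given subvariety of positive dimension form a subspace of codimension at least $n+1$. As the point of $\PP^n$ varies, these subspaces sweep out a set of positive codimension. Take $f_{i+1}$ outside it.
\end{proof}

For $N\ge1$ we define closed subschemes
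\[W_N=X_\Lambda\cap\{f_1^N=\cdots=f_r^N=0\},\qquad W_N'=W_N\cap X'.\]
By Lemma \ref{sections}, they are complete intersections in $X$ of dimensions $2k$ and $2k-1$. In particular $W_N'$ is a Cartier divisor in $W_N$ with class $L$. If $r=0$, then $W_N=X$.

Next we pass to positive characteristic. Any finite collection of complex projective schemes, morphisms, sheaves and maps of sheaves is defined over a finitely generated subring $R\subset\mathbf C$. A \emph{reduction} is the base change along a homomorphism $R\to\overline{\mathbf F}_p$, for some prime $p$. We use the same letters for the objects and their reductions. A statement holds \emph{for almost all reductions} if, after enlarging $R$, it holds for every reduction. Finitely many such statements hold simultaneously for some reduction.

Integrality, smoothness, dimensions of fibres, degrees of morphisms, ampleness, exactness, intersection numbers, and identities of the form $R\mu_*\cO=\cO$ are preserved by almost all reductions. For a vector bundle $G$ on a reduction and a power $q$ of $p$, we write $G_q$ for its pull-back by the absolute $q$-th power Frobenius.

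The following two propositions are proved in the later sections.

\begin{prop}\label{vanishing}
For almost all reductions there is an integer $t\ge1$ such that, for all large powers $q$ of $p$ and all $1\le N\le q$,
\[H^i(W_N,E_q(tqL))=0\ \text{ for }i>k,\qquad H^i(W_N,E_q(-tqL))=0\ \text{ for }i<k.\]
\end{prop}

\begin{prop}\label{growth}
For almost all reductions the following holds. For every $t$ there is a constant $c$ such that, for all $0<\eps\le1$ and with $N=\lceil\eps q\rceil$,
\[\limsup_{q\to\infty}\ \max_{|l|\le tq}\ \frac{h(W_N',E_q(lL))}{q^{n+k-1}}\le c\,\eps^{r+1/2}.\]
\end{prop}

Let us deduce Theorem \ref{fibred} from them. Fix a reduction for which both hold, and fix $t$ and $c$. Let $0<\eps\le1$ and $N=\lceil\eps q\rceil$. The exact sequence
\[0\map E_q((l-1)L)|_{W_N}\map E_q(lL)|_{W_N}\map E_q(lL)|_{W_N'}\map0\]
shows that $\dim H^i(W_N,E_q(lL))$ changes by at most $h(W_N',E_q(lL))$ when $l$ is replaced by $l-1$. We move from $l=0$ to $l=tq$ if $i>k$, and to $l=-tq$ if $i<k$. The two propositions give
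\[\limsup_{q\to\infty}\frac{\dim H^i(W_N,E_q)}{q^{n+k}}\le tc\,\eps^{r+1/2}\qquad(i\ne k).\]
There are $2k$ such degrees $i$. Therefore
\begin{equation}\label{lower}
\liminf_{q\to\infty}\frac{(-1)^k\chi(W_N,E_q)}{q^{n+k}}\ge-2ktc\,\eps^{r+1/2}.
\end{equation}

By the splitting principle, $\ch_j(E_q)=q^j\ch_j(E)$. The Koszul resolution of $\cO_{W_N}$ and the Riemann--Roch theorem give
\[\chi(W_N,E_q)=\int_X\Bigl(\sum_jq^j\ch_j(E)\Bigr)(1-e^{-NH})^r(1-e^{-L})^r\td(X).\]
This is a polynomial in $q$ and $N$ of degree at most $2n-r=n+k$. Its coefficients are the same as over $\mathbf C$. Taking the part of degree $n+k$, we find
\[\lim_{q\to\infty}\frac{\chi(W_N,E_q)}{q^{n+k}}=\int_X\ch(E)(1-e^{-\eps H})^rL^r=\eps^r\int_X\ch_{2k}(E)H^rL^r+O(\eps^{r+1}).\]
Insert this in \eqref{lower}, divide by $\eps^r$ and let $\eps$ tend to $0$. This gives Theorem \ref{fibred}.

\section{Proof of Proposition \ref{vanishing}}

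Put $S_u=X_\Lambda\cap\{f_1=\cdots=f_u=0\}$ for $r\le u\le n$. Thus $S_r=W_1$, each $S_{u+1}$ is a Cartier divisor of class $H$ in $S_u$, and $S_n$ is finite over $\Lambda$. We work on any reduction which preserves these properties and those of section 1.

\begin{lem}\label{amplitude}
Let $G$ be a vector bundle on the reduction of $X$. There is an integer $t_0$ such that, for all large $q$,
\[H^i(S_u,G_q(jH+lL))=0\]
whenever $r\le u\le n$, $i>n-u$, $j\ge-rq$ and $l\ge t_0q$.
\end{lem}

\begin{proof}
We first take $u=n$. The scheme $S_n$ has dimension $k$, and $L$ is ample on it. So there is an exact sequence of vector bundles
\[0\map Q\map P^k\map\cdots\map P^0\map G|_{S_n}\map0\]
in which $P^b$ is a direct sum of copies of $\cO(-d_bL)$. The sequence is locally split, and hence it stays exact after Frobenius pull-back. Choose $t_0$ so that $A_b=(t_0-d_b)L-rH$ is ample on $S_n$ for $0\le b\le k$. Then $P^b_q(jH+lL)$ is a direct sum of copies of the line bundle
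\[qA_b+(j+rq)H+(l-t_0q)L.\]
The last two terms are nef. Fujita's vanishing theorem \cite{F}, valid in every characteristic, says that a large multiple of an ample line bundle has no higher cohomology after any nef twist. Hence, for large $q$, all these bundles have no higher cohomology. Since $\dim S_n=k$, the same follows for $G_q(jH+lL)|_{S_n}$.

Now we use descending induction on $u$. Let $u<n$ and $i>n-u$. By the statement for $S_{u+1}$ in degree $i-1$, multiplication by $f_{u+1}$ is an injection
\[H^i(S_u,G_q(jH+lL))\map H^i(S_u,G_q((j+1)H+lL))\]
for every $j\ge-rq$. For fixed $q$ and $l$, the target vanishes when $j$ is large, by Serre's theorem. So all these groups vanish.
\end{proof}

Choose $t\ge1$ larger than the integers $t_0$ for $E$ and for $E^\vee$. Since $f_1,\dots,f_r$ is a regular sequence on $X_\Lambda$, the sheaf $\cO_{W_N}$ has a filtration with quotients $\cO_{S_r}(-jH)$, where $0\le j\le r(N-1)\le rq$. It suffices to prove both vanishing statements for these quotients.

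The first is Lemma \ref{amplitude} with $u=r$, because $n-r=k$. For the second, $S_r$ is a complete intersection of dimension $2k$ with dualizing sheaf $\cO(rH+rL)$. By Serre duality,
\[H^i(S_r,E_q(-jH-tqL))^\vee\cong H^{2k-i}\bigl(S_r,E^\vee_q((j+r)H+(tq+r)L)\bigr).\]
For $i<k$ the right side vanishes by Lemma \ref{amplitude}. This proves Proposition \ref{vanishing}.

\section{Estimate of $h(W_N',E_q(lL))$, Part I}

In this section we reduce Proposition \ref{growth} to a statement about line bundles, which is proved in the next section.

We begin with the growth of cohomology; compare \cite{Ku1}. Let $Y$ be a projective variety of dimension $d$ over an algebraically closed field. Let $\Gamma\subset\Pic Y$ be a finitely generated subgroup, and choose a norm on $\Gamma_{\mathbf R}$. For a fixed coherent sheaf $\cF$, a fixed $M_0\in\Gamma$ and variable $M\in\Gamma$, one has the standard estimates
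\begin{align}
h(Y,\cF(M))&=O\bigl((1+|M|)^{\dim\Supp\cF}\bigr),\label{size}\\
h(Y,M+M_0)-h(Y,M)&=O\bigl((1+|M|)^{d-1}\bigr).\label{lipschitz}
\end{align}
They are proved together by induction on the dimension, in any characteristic. The sheaves $\cO_Y$ and $\cO_Y(M_0)$ have a common subsheaf with both quotients supported in smaller dimension, and this gives \eqref{lipschitz}. Summation gives \eqref{size} for $\cO_Y$, and d\'evissage gives it for all $\cF$.

For $x\in\Gamma_{\mathbf R}$, choose $M_u\in\Gamma$ with $M_u/u\to x$ as the real number $u$ tends to infinity, and put
\[\hh(Y,x)=\limsup_{u\to\infty}\frac{h(Y,M_u)}{u^d}.\]
By \eqref{lipschitz}, this depends only on the class $x\in(\Pic Y)_{\mathbf R}$. The function $\hh$ is continuous on $\Gamma_{\mathbf R}$ and positively homogeneous of degree $d$. The same estimate shows that, for sequences $M_j\in\Gamma$ and $u_j\to\infty$,
\begin{equation}\label{sequence}
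M_j/u_j\to x\quad\Longrightarrow\quad\limsup_j\,u_j^{-d}\,h(Y,M_j)\le\hh(Y,x).
\end{equation}
By compactness, upper bounds given by $\hh$ therefore hold uniformly on bounded subsets of $\Gamma_{\mathbf R}$.

\begin{lem}\label{asymptotic}
{\rm(1)} Let $\mu:Y'\to Y$ be a surjective morphism of projective varieties. If $\mu$ is generically finite, then $\hh(Y',\mu^*x)=\deg\mu\cdot\hh(Y,x)$. If $\dim Y'>\dim Y$, then $\hh(Y',\mu^*x)=0$.

{\rm(2)} Let $D\subset Y$ be an integral Cartier divisor and let $b\in\mathbf R$. Then
\[|\hh(Y,x+bD)-\hh(Y,x)|\le|b|\max_{|b'|\le|b|}\hh\bigl(D,(x+b'D)|_D\bigr).\]
\end{lem}

\begin{proof}
(1) Apply \eqref{size} to the sheaves $R^i\mu_*\cO_{Y'}$ and use the Leray spectral sequence. This gives $h(Y',\mu^*M)=O((1+|M|)^d)$, which proves the second assertion. In the generically finite case, the sheaves with $i>0$ are supported in dimension less than $d$. Moreover $\mu_*\cO_{Y'}$ and $\cO_Y^{\oplus\deg\mu}$ have a common subsheaf with quotients supported in dimension less than $d$. This proves the first assertion.

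(2) Pass from $M_u$ to $M_u+\lfloor ub\rfloor D$ by adding or subtracting one copy of $D$ at a time. At each step $h$ changes by at most the value of $h$ on the restriction to $D$. These values are bounded uniformly by means of \eqref{sequence}.
\end{proof}

We now single out the property of $X'$ that matters. For a possibly singular variety $Y$, we denote by $T_Y$ its sheaf of derivations.

\begin{defn}\label{mobile}
Let $Y$ be a complex projective variety with a morphism $\rho:Y\to\PP^n$ and a homomorphism $\rho^*\Omega^1_{\PP^n}\to T_Y$. Assume that the vector fields $v_\xi$ attached to local $1$-forms $\xi$ on $\PP^n$ commute and annihilate functions pulled back from $\PP^n$. A closed subset of $Y$ is invariant if its ideal is stable under all the $v_\xi$. For an integer $s\ge1$, we say that $Y$ is $s$-mobile if every invariant subvariety $Y_1\subset Y$, including $Y$ itself, satisfies
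\[\dim Y_1\ge2\dim\rho(Y_1)+s.\]
\end{defn}

A closed subset is invariant if and only if the local holomorphic flows of the $v_\xi$ preserve it. So the irreducible components and the singular locus of an invariant set are invariant. We call a morphism over $\PP^n$ \emph{equivariant} if it is compatible with the fields $v_\xi$. Images and preimages of invariant sets under equivariant morphisms are invariant. It follows that a variety with an equivariant morphism to an $s$-mobile variety is itself $s$-mobile.

We call a line bundle $M$ on $Y$ \emph{invariant} if, locally over $\PP^n$, every $v_\xi$ lifts to a first order differential operator on $M$ with symbol $v_\xi$. It is enough to check this for exact forms $\xi$. Invariant line bundles form a group, and they pull back to invariant line bundles under equivariant morphisms. Examples are $\rho^*\cO(1)$ and, when $Y$ is smooth, the bundles $\cO(D)$ for invariant prime divisors $D$. We call a line bundle \emph{positive} if it becomes ample after adding a rational combination of invariant line bundles.

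By a \emph{resolution} we always mean the canonical resolution of singularities \cite{BM}. It is a composition of blow-ups with centres over the singular locus, and it is compatible with local analytic isomorphisms. In particular, vector fields lift to it.

\begin{lem}\label{modify}
Let $Y$ be $s$-mobile and let $H$ be a positive line bundle on $Y$. Let $\mu:Y'\to Y$ be one of the following.

{\rm(a)} The inclusion of an invariant subvariety.

{\rm(b)} The projection from a reduced component of $Y\times_ZZ'$ dominating $Y$. Here $\rho$ factors as a surjection $Y\to Z$ followed by a finite morphism $Z\to\PP^n$, and $Z'\to Z$ is a finite surjection of varieties.

{\rm(c)} The resolution of $Y$.

{\rm(d)} A birational morphism of smooth projective varieties such that the $v_\xi$ lift to $Y'$.

Then the $v_\xi$ induce vector fields which make $Y'$ an $s$-mobile variety and $\mu$ equivariant. Moreover $\mu^*H$ is positive.
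\end{lem}

\begin{proof}
In case (b), the $v_\xi$ annihilate $\mathbf C(Z)$, since it is algebraic over $\mathbf C(\rho(Y))$. So they act on $Y\times_ZZ'$ through the first factor, and they restrict to its reduced components. In the other cases the fields exist by hypothesis or by the choice of resolution. Thus $\mu$ is equivariant and $Y'$ is $s$-mobile.

In cases (a) and (b), $\mu$ is finite and preserves ampleness. In case (c), there is a $\mu$-ample divisor supported on the preimage of the singular locus. In case (d), there is one supported on the exceptional locus (\cite[Lemma 2.62]{KM}). Both loci are preserved by the flows, so the components of these divisors are invariant. Adding a small multiple of such a divisor to the pull-back of an ample class gives an ample class.
\end{proof}

The estimate for line bundles is the following.

\begin{prop}\label{key}
Let $Y$ be an $s$-mobile variety, let $H$ be a positive line bundle on $Y$, and let $M_1,\dots,M_b$ be invariant line bundles. For almost all reductions,
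\[\hh\Bigl(Y,\sum_ix_iM_i+\eps H\Bigr)=O\bigl(|\eps|^{s-1/2}\bigr),\]
uniformly for $(x_1,\dots,x_b,\eps)$ in any bounded subset of $\mathbf R^{b+1}$.
\end{prop}

The implied constant may depend on the reduction and on the bounded subset. To apply this proposition we have to break $E$ into line bundles.

\begin{lem}\label{flag}
Every component $X''$ of $X'$ is $(r+1)$-mobile. There is an equivariant birational morphism $\mu:Y\to X''$, with $Y$ smooth and projective, such that $\mu^*E$ has a filtration by subbundles whose quotients are invariant line bundles.
\end{lem}

\begin{proof}
The fields $v_\xi$ of section 1 restrict to $X''$. Let $Y_1\subset X''$ be an invariant subvariety, and put $a=\dim Y_1-\dim\pi(Y_1)$. At a general point of $Y_1$, the $v_\xi$ are tangent to the fibre of $Y_1\to\pi(Y_1)$, which is smooth of dimension $a$ there. Hence $Y_1\subset\Sigma_a$. By \eqref{regular}, $\dim\pi(Y_1)\le a-r-1$. This is the first assertion.

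Since the fibres of $\pi$ have dimension $n$, we have $\pi(X'')=\Lambda'$. So \eqref{regular} also shows that $X''\not\subset\Sigma_{n-1}$. Choose affine coordinates $z_1,\dots,z_n$ on a chart of $\PP^n$ meeting $\Lambda'$. On a dense open subset of $X''$, the subspaces
\[\langle v_{dz_1}\rangle\subset\langle v_{dz_1},v_{dz_2}\rangle\subset\cdots\subset\langle v_{dz_1},\dots,v_{dz_n}\rangle\]
form a complete isotropic flag in $T_X$. This gives a rational section over $X''$ of the bundle of complete isotropic flags. Let $Y$ be the resolution of the closure of its image.

Let $f$ be a local function on $\PP^n$. The flow of $v_{df}$ preserves $\sigma$, so it acts on the flag bundle and on its tautological line bundles. It also preserves $X''$ and each $v_{dz_i}$, and hence the closure of our section. Thus $v_{df}$ lifts to $Y$ and to the tautological line bundles on $Y$. By linearity every $v_\xi$ lifts to $Y$, and these line bundles are invariant.

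On $Y$ the symplectic frame bundle is reduced to a Borel subgroup. Therefore $\mu^*E$ has a filtration whose quotients are integral combinations of the tautological line bundles.
\end{proof}

We can now deduce Proposition \ref{growth} from Proposition \ref{key}. The Koszul resolution of $\cO_{W_N'}$ on $X'$ gives
\[h(W_N',E_q(lL))\le\sum_{j=0}^r\binom rj\,h\bigl(X',E_q(lL-jNH)\bigr).\]
Let $X''$ be a component of $X'$. Take $\mu:Y\to X''$ as in Lemma \ref{flag}, and let $M_i$ be the quotients of the filtration. We have $R\mu_*\cO_Y=\cO_{X''}$ over $\mathbf C$, and hence for almost all reductions. The bundle $\mu^*E_q$ is filtered by the line bundles $qM_i$. Writing $L$ and $H$ also for their pull-backs to $Y$, we obtain
\[h\bigl(X'',E_q(lL-jNH)\bigr)\le\sum_ih(Y,qM_i+lL-jNH).\]
Here $\dim Y=n+k-1$ and $N/q\to\eps$. By \eqref{sequence},
\[\limsup_{q\to\infty}\ \max_{|l|\le tq}\ \frac{h(Y,qM_i+lL-jNH)}{q^{n+k-1}}\le\max_{|\tau|\le t}\hh(Y,M_i+\tau L-j\eps H).\]
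The bundles $M_i$ and $L$ are invariant. By Lemma \ref{modify}(d), $Y$ is $(r+1)$-mobile and $H$ is positive on it. So Proposition \ref{key} bounds the right side by a constant times $\eps^{r+1/2}$, as required.

\section{Estimate of $h(W_N',E_q(lL))$, Part II}

It remains to prove Proposition \ref{key}. We first describe line bundles on a single variety with an action of a commutative group. The construction of the morphism $\alpha$ below is a form of the Nishi--Matsumura theorem. For the facts on algebraic groups that we use, see \cite{BSU}.

Let a connected algebraic group $G$ act on a smooth projective variety $V$. For a line bundle $M$ on $V$ there is a homomorphism
\[\varphi_M:G\map\Pic^0V,\qquad g\longmapsto g^*M-M.\]

\begin{lem}\label{structure}
Let $V$ be a smooth projective variety over an algebraically closed field of characteristic zero. Let $G\subset\Aut^0V$ be a connected commutative algebraic subgroup, and let $O\subset V$ be a closed orbit. Then $O$ is an abelian variety on which $G$ acts by translations.

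Suppose that $H$ is a line bundle on $V$ which is ample on $O$. Then there are an integer $m\ge1$ and a morphism $\alpha:V\to O$ with the following properties.

{\rm(1)} $\alpha(gy)=g^m\alpha(y)$ for $g\in G$ and $y\in V$.

{\rm(2)} Let $M=H$, or let $M$ be a line bundle with $\varphi_M=0$. Then in $(\Pic V)_{\mathbf Q}$, the class of $M$ is the sum of a class in $\alpha^*(\Pic O)_{\mathbf Q}$ and a rational combination of $G$-stable prime divisors.
\end{lem}

\begin{proof}
Choose an origin in $O$. Then $O$ is a complete quotient of the commutative group $G$, so it is an abelian variety. Let $G_{\rm aff}$ be the largest connected affine subgroup of $G$. It acts trivially on $O$. Conversely, stabilizers of points are affine because the action on $V$ is faithful. Hence $\dim O=\dim G/G_{\rm aff}$.

Let $A\subset\Pic^0V$ be the image of $\varphi_H$. Since $\varphi_H$ kills $G_{\rm aff}$, we have $\dim A\le\dim O$. Since $H|_O$ is ample, the restriction $A\to\Pic^0O$ is surjective. So it is an isogeny. Compose the Albanese map of $V$ with the projection dual to $A\subset\Pic^0V$. We get a morphism $V\to A^\vee$, and after a translation its restriction to $O$ is an isogeny. Composing further with a suitable isogeny $A^\vee\to O$, we obtain $\alpha:V\to O$ such that $\alpha|_O$ is multiplication by some $m\ge1$ and $\alpha^*\Pic^0O=A$.

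The connected group $G$ acts on the Albanese variety by translations. So $\alpha(gy)-\alpha(y)$ is independent of $y$. Evaluating it on $O$ gives (1).

Let $M$ be as in (2). Pull-back under multiplication by $m$ is bijective on $(\Pic O)_{\mathbf Q}$. We may therefore replace $M$ by a multiple and subtract a pull-back by $\alpha$, so as to make $M|_O$ trivial. The homomorphism $\varphi_M$ still has values in $A$, and its composition with the isogeny $A\to\Pic^0O$ is now zero. Since $G$ is connected, $\varphi_M=0$.

The pairs consisting of an element $g\in G$ and an isomorphism $g^*M\cong M$ thus form an algebraic extension of $G$ by $\mathbf G_m$. This extension acts on the line $H^0(O,M|_O)$, and the kernel of the action maps isomorphically to $G$. So $M$ is $G$-linearized.

Let $J\subset G$ be the subgroup of those $g$ for which $g^m$ acts trivially on $O$, and put $V_0=\alpha^{-1}(0)$. By (1), we have $O\cong G/J$ and $V\cong G\times^JV_0$. The group $J$ is commutative, and it is affine because its identity component is $G_{\rm aff}$. The scheme $V_0$ is smooth and projective. Since $V$ is connected, $J$ permutes the components of $V_0$ transitively.

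As $J$ is affine, $V_0$ has a $J$-linearized ample line bundle $P$. Replacing $P$ by a multiple, we may assume that $P$ and $M|_{V_0}+P$ have nonzero sections. Since $J$ is commutative, it has an eigenvector in each of these two spaces of sections. By transitivity, neither eigenvector vanishes identically on a component. Their ratio is a rational section of $M|_{V_0}$ on which $J$ acts by a character, and its divisor $D_0$ is $J$-stable.

Hence the $J$-linearized bundle $M|_{V_0}-D_0$ is the trivial bundle twisted by a character of $J$. Inducing from $J$ to $G$, we see that $M-G\times^JD_0$ is pulled back from $G/J\cong O$. The components of $G\times^JD_0$ are $G$-stable because $G$ is connected. This proves (2).
\end{proof}

We prove Proposition \ref{key} by induction on $d=\dim Y$, with $s$ fixed. There are no $s$-mobile varieties of dimension zero. So assume that the proposition holds in dimensions less than $d$. We write $x=\sum x_iM_i$. The induction hypothesis allows us to ignore invariant divisors.

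\begin{lem}\label{error}
Let $Y$, $H$ and $M_i$ be as in Proposition \ref{key}, with $Y$ smooth of dimension $d$. Let $D_1,\dots,D_e$ be invariant prime divisors. For almost all reductions,
\[\hh\Bigl(Y,x+\eps H+\sum_jb_jD_j\Bigr)=\hh(Y,x+\eps H)+O\bigl(|\eps|^{s-1/2}\bigr),\]
uniformly for bounded real numbers $x_i$, $b_j$ and $\eps$.
\end{lem}

\begin{proof}
By Lemma \ref{modify}(a), each $D_j$ is $s$-mobile of dimension $d-1$, and $H|_{D_j}$ is positive. The restrictions to $D_j$ of the $M_i$ and of $\cO(D_1),\dots,\cO(D_e)$ are invariant. So Proposition \ref{key} holds for these data. Now add the terms $b_jD_j$ one after another and apply Lemma \ref{asymptotic}(2).
\end{proof}

Let $Y$ be $s$-mobile of dimension $d$. All the constructions that follow are made in characteristic zero, and there are finitely many of them. We pass to a reduction only when we evaluate $\hh$.

By Lemma \ref{asymptotic}(1), we are free to replace $Y$ by any $Y'$ as in cases (b), (c) and (d) of Lemma \ref{modify}. First we make $Y$ smooth. Let $Y\to Z\to\PP^n$ be the Stein factorization of $\rho$, and put $K=\mathbf C(Z)$. The generic fibre $Y_K$ is smooth and geometrically connected. We can replace $K$ by any finite extension $K'$, by making a finite base change and resolving again. The new generic fibre is $Y_K\otimes_KK'$, because the resolution does not alter the smooth locus. We may therefore assume that any given finite set of objects and isomorphisms on $V=Y_{\overline K}$ is defined over $K$.

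Let $G\subset\Aut^0V$ be the smallest algebraic subgroup whose Lie algebra contains the vector fields $v_\xi$. It is connected, and it is commutative because the $v_\xi$ commute. The differential of $\varphi_M$ sends a vector field to the obstruction to lifting it to $M$. So if $M$ is invariant, the Lie algebra of $\ker\varphi_M$ contains all the $v_\xi$. By minimality of $G$, we get $\varphi_M=0$.

Choose a closed orbit $O\subset V$. By what we have just seen, every invariant line bundle restricts to an element of $\Pic^0O$. Since $H$ is positive, it follows that $H|_O$ is ample. We define a morphism $\alpha:V\to O$ and an integer $m$ according to two cases.

Case 1. If $O\ne V$, we take $\alpha$ and $m$ from Lemma \ref{structure}.

Case 2. If $O=V$, then $V$ is an abelian variety and $H$ is ample on it. We choose the origin so that $H|_V$ is symmetric. We let $\alpha$ be multiplication by $2$, and we put $m=2$.

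In both cases $d\alpha$ carries $v_\xi$ to $mv_\xi$. Extend $K$ so that $O$, its origin, $\alpha$, and the decompositions of $H$ and the $M_i$ in Lemma \ref{structure}(2) are defined over $K$.

The closure of $O$ in $Y$ is an invariant subvariety. Let $\widetilde O$ be its resolution; in Case 2 this is $Y$ itself. We regard $\alpha$ as a rational map from $Y$ to $\widetilde O$. The closure of its graph in $Y\times_{\PP^n}\widetilde O$ is preserved by the vector fields $(v_\xi,mv_\xi)$. Let $\widehat Y$ be the resolution of this closure, with projections
\[\mu:\widehat Y\map Y,\qquad\widehat\alpha:\widehat Y\map\widetilde O.\]
The morphism $\mu$ is birational and equivariant, and it is an isomorphism on the generic fibres over $Z$. By Lemma \ref{modify}(d), $\widehat Y$ is $s$-mobile and $\mu^*H$ is positive. Thus Lemma \ref{error} applies to $\widehat Y$.

For two real divisor classes on $\widehat Y$, write $y\approx y'$ if $y-y'$ is a real combination of invariant prime divisors. The closure of a $G$-stable prime divisor of the generic fibre is invariant. A prime divisor that does not dominate $Z$ is also invariant, because it is a component of the preimage of its image in $Z$. Since $\widehat Y$ is smooth, two classes that agree on the generic fibre are therefore equivalent under $\approx$.

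\medskip
\emph{Conclusion in Case 1.} Every class on $O$ extends to the smooth variety $\widetilde O$. By Lemma \ref{structure}(2), there are classes $\theta$ and $\theta_i$ in $(\Pic\widetilde O)_{\mathbf Q}$ such that
\[\mu^*H\approx\widehat\alpha^*\theta,\qquad\mu^*M_i\approx\widehat\alpha^*\theta_i.\]
Hence $\mu^*(x+\eps H)$ and $\widehat\alpha^*(\sum x_i\theta_i+\eps\theta)$ differ by a combination of a fixed finite set of invariant prime divisors, with coefficients linear in the $x_i$ and $\eps$. By Lemmas \ref{asymptotic}(1) and \ref{error}, for almost all reductions,
\[\hh(Y,x+\eps H)=\hh\bigl(\widehat Y,\mu^*(x+\eps H)\bigr)=\hh\Bigl(\widehat Y,\widehat\alpha^*\bigl(\textstyle\sum x_i\theta_i+\eps\theta\bigr)\Bigr)+O\bigl(|\eps|^{s-1/2}\bigr).\]
Since $\dim\widetilde O<d$, the first term on the right is zero by Lemma \ref{asymptotic}(1). This is the required estimate.

\medskip
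\emph{Conclusion in Case 2.} Put $a=\dim V$ and $z=\dim Z$. Then $d=a+z$, and $a\ge z+s$ because $Y$ is $s$-mobile. The morphism $\widehat\alpha:\widehat Y\to Y$ has degree $2^{2a}$. On $V$ the bundles $M_i$ lie in $\Pic^0V$ and $H$ is symmetric, so
\[\widehat\alpha^*M_i\approx2\mu^*M_i,\qquad\widehat\alpha^*H\approx4\mu^*H.\]
We use Lemmas \ref{asymptotic}(1) and \ref{error} again, together with the homogeneity of $\hh$. For almost all reductions,
\begin{align*}
2^{2a}\,\hh(Y,x+\eps H)&=\hh\bigl(\widehat Y,\widehat\alpha^*(x+\eps H)\bigr)\\
&=\hh\bigl(\widehat Y,\mu^*(2x+4\eps H)\bigr)+O\bigl(|\eps|^{s-1/2}\bigr)\\
&=2^{a+z}\,\hh(Y,x+2\eps H)+O\bigl(|\eps|^{s-1/2}\bigr).
\end{align*}
Fix such a reduction and a bounded set of values of the $x_i$. For $\eps\ne0$, let $\psi(\eps)$ be the supremum over this set of $\hh(Y,x+\eps H)/|\eps|^{s-1/2}$. Since $2^{z-a}\le2^{-s}$, there is a constant $c$ such that
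\[\psi(\eps)\le2^{-1/2}\,\psi(2\eps)+c\qquad(0<|\eps|\le1).\]
By continuity of $\hh$, the function $\psi$ is bounded on every compact subset of $\mathbf R\setminus\{0\}$. Iterating the inequality until $|2^j\eps|$ lies between $1$ and $2$ shows that $\psi$ is also bounded near $0$. This is the required estimate for $\eps\ne0$, and the case $\eps=0$ follows by continuity.

\medskip
The induction is complete. This proves Proposition \ref{key}, hence Proposition \ref{growth}, and with it Theorems \ref{fibred} and \ref{main}.

\end{document}
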